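# A direct construction of the universal deformation of an algebra in a monoidal category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makhlouf and Ştefan proved that the deformations of an associative algebra in a linear monoidal category, over any admissible class of coalgebras, form a representable presheaf. We give a one-page proof from the definitions. The representing coalgebra is a space of functions on words, and its comultiplication, the universal deformation and every classifying map are given by formulas. The proof does not use cofree coalgebras, finiteness theorems or adjoint functor theorems. We also give a short proof of their cohomological classification of deformations along a coalgebra extension.

## 1. The theorem and its earlier proof

### Statement

Fix a field $\Bbbk$. Coalgebras are coassociative and counital. Following [MS], a class $\mathscr T$ of coalgebras is *admissible* if it contains $\Bbbk$, is closed under homomorphic images, and contains every coalgebra that is a sum of subcoalgebras belonging to $\mathscr T$.

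Let $A$ be an object of a $\Bbbk$-linear monoidal category $\mathscr M$ with associativity constraint $a$. Put
$$V=\mathscr M(A\otimes A,A),\qquad W=\mathscr M((A\otimes A)\otimes A,A).$$
Define a linear map $q:V\otimes_\Bbbk V\to W$ by
$$q(f\otimes_\Bbbk g)=f\circ(1_A\otimes g)\circ a-f\circ(g\otimes 1_A).$$
For a coalgebra $E$ and a linear map $\mu:E\to V$, put
$$Q(\mu)=q\circ(\mu\otimes_\Bbbk\mu)\circ\Delta_E:E\to W,$$
and call $\mu$ *associative* if $Q(\mu)=0$. Every coalgebra map $\varphi:E'\to E$ commutes with $\Delta$, so
$$Q(\mu\varphi)=Q(\mu)\varphi. \tag{1}$$

For cocommutative $E$, associativity says exactly that $(A,\mu)$ is an algebra in the convolution category $\mathscr M_E$ of [MS], recalled in Section 4. The main theorem does not need cocommutativity. The cocommutative members of an admissible class form an admissible class, so the setting of [MS] is included.

Fix a nonzero $C\in\mathscr T$ and an associative $m:C\to V$. The category $(C\downarrow\mathscr T)$ has as objects the pairs $(E,\iota)$, where $E\in\mathscr T$ and $\iota:C\to E$ is a coalgebra map. Its morphisms are the coalgebra maps compatible with the maps from $C$. The set of *$\iota$-deformations* of $m$ is
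$$\mathscr D_m(E,\iota)=\{\mu:E\to V \text{ linear}\mid Q(\mu)=0,\ \mu\iota=m\}.$$
By (1), precomposition makes $\mathscr D_m$ a presheaf on $(C\downarrow\mathscr T)$.

**Theorem 1.** *There are a coalgebra $D\in\mathscr T$ and an associative map $\pi:D\to V$ with the following properties.*

*(a) For every $E\in\mathscr T$, the rule $\varphi\mapsto\pi\varphi$ is a bijection from coalgebra maps $E\to D$ to associative maps $E\to V$. Write $\mu\mapsto\hat\mu$ for its inverse.*

*(b) For every $C$ and $m$ as above, the presheaf $\mathscr D_m$ is represented by $(D,\hat m)$, with universal deformation $\pi$.*

Part (b) is the main theorem of Makhlouf and Ştefan [MS, Theorem 4.7]. There is no restriction on the field, the dimensions, the map $\iota$ or the admissible class.

### Previous work

The only proof of this theorem that I know is the one in [MS]. It has four stages.

1. Quote the existence of the cofree coalgebra on $V$.
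2. Construct inside it a cofree coalgebra of type $\mathscr T$ [MS, Theorem 3.4].
3. Represent an auxiliary presheaf of linear factorizations [MS, Theorem 3.9].
4. Pass to a further subcoalgebra, prove associativity on it, and show that the bijection of stage 3 restricts [MS, 4.5–4.7].

The existence problem lies in stage 1, for which several solutions are known.

Sweedler [Sw, §6.4] uses finite duals, and Barr [Bar] uses an adjoint functor theorem. Block and Leroux [BL] and Hazewinkel [Ha] use the representative elements of $\prod_nV^{\otimes n}$. Their main lemma is that the tensor factors in the coproduct of a representative element can be chosen representative; see the account in [An].

Closest to this note are Smith [Sm], who describes the cofree coalgebra over an operad as a sum of images inside a product, and Großkopf and Vercruysse [GV], who construct the cofree coalgebra as the largest subobject of $\prod_nV^{\otimes n}$ admitting a compatible comultiplication. The coefficient map and the sum of images used below come from this line of work. The coefficient map is also the familiar behaviour map of automata theory.

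Another standard way to build a universal coalgebra is to take a colimit of finite-dimensional examples, as for measuring coalgebras [Bat]. This needs the local finiteness theorem. It also does not apply directly here, because an admissible class need not be closed under subcoalgebras. For example, the cocommutative coalgebras with reduced dual algebra form an admissible class. This class contains the coalgebra $\Bbbk[t]$ with dual $\Bbbk[[t]]$, but not its subcoalgebra spanned by $1$ and $t$.

### What is new

The contribution is a proof that replaces all four stages by one construction. We take the span of the coefficient functions of the associative maps themselves, without first building an ambient coalgebra or characterizing which functions occur. The coalgebra axioms become the monoid axioms for words. Associativity of $\pi$ and uniqueness of classifying maps each follow from one identity on the spanning functions.

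The construction also shows that the universal coalgebra does not depend on $C$ or $m$. Section 3 identifies it with the coalgebra of [MS] and recovers their refinements, one of which needs a qualification.

Section 4 is independent of Sections 2 and 3. It proves the other central result of [MS], their Theorem 5.10, without the classification of coalgebra extensions or any cosimplicial identities.

## 2. Proof of Theorem 1

Choose a basis $B$ of $V$. Let $S$ be the monoid of words in the alphabet $B$, with empty word $e$, and let $\Bbbk^S$ be the space of all functions $S\to\Bbbk$.

We regard tensors of functions as functions of several variables: $(f\otimes g)(v,w)=f(v)g(w)$, and likewise for three factors. This identification is injective. Indeed, if $\sum_i f_i(v)g_i(w)=0$ for all $v,w$ and the $g_i$ are linearly independent, then every $f_i$ is zero.

**Coefficient functions.** Let $E$ be a coalgebra. Its dual $E^*$ is an algebra with unit $\varepsilon$ and product $(\alpha\beta)(x)=\sum\alpha(x_{(1)})\beta(x_{(2)})$. Given a linear map $\mu:E\to V$, write $\mu(x)=\sum_{b\in B}\mu_b(x)\,b$ with $\mu_b\in E^*$. For a word $w=b_1\cdots b_n$ put $\mu_w=\mu_{b_1}\cdots\mu_{b_n}$, with $\mu_e=\varepsilon$. Define
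$$\hat\mu:E\to\Bbbk^S,\qquad \hat\mu(x)(w)=\mu_w(x).$$
The transpose of a coalgebra map $\varphi:E'\to E$ is an algebra map, so
$$\widehat{\mu\varphi}=\hat\mu\varphi. \tag{2}$$

**The coalgebra.** Let
$$D=\sum\hat\mu(E)\ \subseteq\ \Bbbk^S,$$
the sum being over all $E\in\mathscr T$ and all associative $\mu:E\to V$. The summands are subspaces of one vector space, so they form a set. For $f\in D$ define
$$(\Delta f)(v,w)=f(vw),\qquad \varepsilon(f)=f(e),\qquad \pi(f)=\sum_{b\in B}f(b)\,b.$$
Since $\mu_{vw}=\mu_v\mu_w$, on a spanning function $f=\hat\mu(x)$ these formulas read
$$\Delta f=\sum\hat\mu(x_{(1)})\otimes\hat\mu(x_{(2)}),\qquad \varepsilon(f)=\varepsilon(x),\qquad \pi(f)=\mu(x). \tag{3}$$
Hence $\Delta$ maps $D$ into $D\otimes D$, and the sum defining $\pi$ has finitely many nonzero terms.

The coalgebra axioms for $D$ are the identities $f((uv)w)=f(u(vw))$ and $f(ew)=f(w)=f(we)$. By (3), each $\hat\mu$ occurring in the sum is a coalgebra map $E\to D$, and
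$$\pi\hat\mu=\mu. \tag{4}$$
Thus $D$ is a sum of homomorphic images of members of $\mathscr T$, so $D\in\mathscr T$.

**The universal property.** For each such $\mu$, equations (1), (2) and (4) give
$$Q(\pi)\hat\mu=Q(\pi\hat\mu)=Q(\mu)=0,\qquad \hat\pi\hat\mu=\widehat{\pi\hat\mu}=\hat\mu.$$
The images of the maps $\hat\mu$ span $D$, so $Q(\pi)=0$ and $\hat\pi=\mathrm{id}_D$. By (1) and (2) again, every coalgebra map $\varphi:E\to D$ satisfies
$$Q(\pi\varphi)=0,\qquad \widehat{\pi\varphi}=\hat\pi\varphi=\varphi.$$
Together with (4), this proves (a).

Finally, by (2) and (4), an associative $\mu$ satisfies $\mu\iota=m$ if and only if $\hat\mu\iota=\hat m$. So $\mu\mapsto\hat\mu$ restricts to a bijection
$$\mathscr D_m(E,\iota)\ \cong\ (C\downarrow\mathscr T)\big((E,\iota),(D,\hat m)\big),$$
which is natural by (2). This proves (b). ∎

**Remark.** The proof works for any vector spaces $V,W$ and any linear map $q:V\otimes V\to W$. For $q=0$, part (a) constructs the cofree coalgebra of type $\mathscr T$, including the ordinary cofree coalgebra. Part (b) then represents the presheaf of factorizations. So stages 1–3 of the earlier proof are special cases of the argument above.

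## 3. Comparison with the coalgebras of Makhlouf and Ştefan

Nothing in this section is needed for Theorem 1.

### The representing coalgebra

Let $r:F\to V$ be the cofree coalgebra on $V$. For a linear map $\mu:E\to V$, let $\varphi_\mu:E\to F$ be the unique coalgebra map with $r\varphi_\mu=\mu$. In [MS] the representing coalgebra is
$$D_m^{\mathscr T}=\sum\varphi_\mu(E),$$
summed over all deformations $(E,\iota,\mu)$ of $m$. Its structure map from $C$ is $\varphi_m$, and its universal deformation is the restriction of $r$.

Put $j=\varphi_\pi:D\to F$. By (2), $\hat rj=\hat\pi=\mathrm{id}_D$, so $j$ is injective. Uniqueness of $\varphi_\mu$ gives $j\hat\mu=\varphi_\mu$, so $D_m^{\mathscr T}\subseteq j(D)$. Equality holds because $(D,\hat m,\pi)$ is itself a deformation of $m$. Thus
$$j:D\xrightarrow{\ \sim\ }D_m^{\mathscr T},\qquad j\hat m=\varphi_m,\qquad rj=\pi.$$
So the specific object named in [MS, Theorem 4.7] represents $\mathscr D_m$.

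### The smaller coalgebras

For a class $\mathscr F$ of deformations $(E,\iota,\mu)$ of $m$, put
$$D_{\mathscr F}=\sum_{(E,\iota,\mu)\in\mathscr F}\hat\mu(E)\subseteq D.$$
Write $D(E,\iota)$ when $\mathscr F$ consists of the deformations over one fixed $(E,\iota)$. Their classifying maps land in $D(E,\iota)$ by definition. Theorem 1 therefore identifies $\mathscr D_m(E,\iota)$ with the set of coalgebra maps $\psi:E\to D(E,\iota)$ satisfying $\pi\psi\iota=m$. This is the first assertion of [MS, Theorem 4.10], where these sets are made into a presheaf by transport of structure.

Recall that the *coradical* $E_0$ is the sum of the simple subcoalgebras of $E$. The coalgebra $E$ is *pointed* if $E_0$ is spanned by group-like elements, and *connected* if $\dim E_0=1$.

**Corollary 2.** *Let $\mathscr F$ be nonempty. If every $E$ occurring in $\mathscr F$ is pointed, then $D_{\mathscr F}$ is pointed. If $C$ and every such $E$ are connected, then $D_{\mathscr F}$ is connected.*

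*Proof.* We use the same two textbook facts as [MS]. A simple subcoalgebra of a sum of subcoalgebras lies in one of the summands [Sw, Proposition 8.0.3]. The coradical of a homomorphic image lies in the image of the coradical [Mo, Corollary 5.3.5].

It follows that every simple subcoalgebra of $D_{\mathscr F}$ lies in some $\hat\mu(E_0)$. In the pointed case $\hat\mu(E_0)$ is a sum of one-dimensional subcoalgebras, so the simple subcoalgebra is one-dimensional. In the connected case, let $g$ be the group-like element of $C$. Then $E_0=\Bbbk\,\iota(g)$, so $\hat\mu(E_0)=\Bbbk\,\hat m(g)$ for every member of $\mathscr F$. ∎

Theorem 4.10 of [MS] also asserts pointedness and connectedness for the whole of $D_m^{\mathscr T}$. That assertion must be read with the defining sum restricted to pointed or connected $E$, as in Corollary 2. It fails for the unrestricted sum.

For a counterexample, let $\mathscr M$ be the category of real vector spaces, let $A=C=\mathbb R$, and let $\mathscr T$ be all cocommutative coalgebras. Then $V=\mathbb R$ and $q=0$. Let $E$ be the real coalgebra with $E^*=\mathbb C$, and take $\mu=i\in E^*$. The map $\hat\mu$ is injective because $1$ and $i$ span $E^*$. So $D$ contains a two-dimensional simple subcoalgebra and is not pointed, although $C$ is connected.

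## 4. Deformations along a coalgebra extension

### Statement

In this section coalgebras are cocommutative, and we suppress associativity constraints. The category $\mathscr M_E$ has the objects of $\mathscr M$. Its morphisms $Y\to Z$ are the linear maps $E\to\mathscr M(Y,Z)$, with
$$(fg)(x)=\sum f(x_{(1)})\circ g(x_{(2)}),\qquad (f\otimes g)(x)=\sum f(x_{(1)})\otimes g(x_{(2)}).$$
The coalgebra axioms give the associativity and unit laws, and cocommutativity gives the interchange law. So $\mathscr M_E$ is a linear monoidal category.

In either $\mathscr M$ or $\mathscr M_E$, for $f:A^{\otimes n}\to A$ with $n\geq1$, write
$$f\circ_i g=f\,(1^{\otimes(i-1)}\otimes g\otimes1^{\otimes(n-i)}).$$
For any $\mu:A^{\otimes2}\to A$, associative or not, put
$$\delta_\mu f=\mu\circ_2f+\sum_{i=1}^n(-1)^i f\circ_i\mu+(-1)^{n+1}\mu\circ_1f.$$
In $\mathscr M_E$ we have $Q(\mu)=\mu\circ_2\mu-\mu\circ_1\mu$.

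Let $\iota:C\subseteq E$ be an *extension*, meaning that
$$\Delta E\subseteq C\otimes E+E\otimes C. \tag{5}$$
Let $p:E\to X=E/C$ be the projection, and let $\lambda:E\to C$ be a linear retraction. Define $\rho:X\to X\otimes C$ and $\omega:X\to C\otimes C$ by
$$\rho p=(p\otimes_\Bbbk\lambda)\Delta,\qquad \omega p=(\lambda\otimes_\Bbbk\lambda)\Delta-\Delta\lambda.$$
Both right-hand sides vanish on $C$, so these maps are well defined. Write $\rho(x)=\sum x_{\langle0\rangle}\otimes x_{\langle1\rangle}$.

For an associative $m:C\to V$, the cochains, differential and obstruction of [MS] are
$$K^n=\operatorname{Hom}_\Bbbk\big(X,\mathscr M(A^{\otimes n},A)\big),$$
$$(d\nu)(x)=\sum\delta_{m(x_{\langle1\rangle})}\,\nu(x_{\langle0\rangle}),\qquad \zeta=q\,(m\otimes_\Bbbk m)\,\omega\in K^3.$$
A deformation $\mu$ is *equivalent* to the deformations $\mu^h=h^{-1}\mu(h\otimes h)$, where $h$ runs over the automorphisms of $A$ in $\mathscr M_E$ that restrict to the identity in $\mathscr M_C$.

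**Theorem 3** ([MS, Theorem 5.10]). *The sequence $K^1\to K^2\to K^3\to K^4$ is a complex, so $H^2$ and $H^3$ are defined. Moreover:*

*(a) $\zeta$ is a cocycle.*

*(b) An $\iota$-deformation of $m$ exists if and only if $[\zeta]=0$ in $H^3$.*

*(c) If $\mu$ is an $\iota$-deformation, then $\nu\mapsto\mu+\nu p$ is a bijection from the $2$-cocycles to $\mathscr D_m(E,\iota)$. It induces a bijection from $H^2$ to the set of equivalence classes.*

The proof is Gerstenhaber's classical argument [Ge], carried out inside $\mathscr M_E$. Treating the obstruction as a deviation from associativity is also the viewpoint of Markl and Stasheff [MSt].

### Proof

Call a morphism of $\mathscr M_E$ *small* if it vanishes on $C$. A composite or tensor product of two morphisms is small if one factor is small, because $\Delta C\subseteq C\otimes C$. It is zero if both factors are small, by (5). Identify $\nu\in K^n$ with $\nu p$, so that $K^n$ is the space of small morphisms $A^{\otimes n}\to A$.

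Call a linear map $\mu:E\to V$ a *lift* if it restricts to $m$. The lifts are the maps $m\lambda+\nu$ with $\nu\in K^2$. The definition of $\rho$ and cocommutativity give $d=\delta_{m\lambda}$ on small morphisms. Since products of two small morphisms vanish, $d=\delta_\mu$ on small morphisms for every lift $\mu$.

Since $Q(m)=0$, the morphism $Q(\mu)$ is small for every lift. The definition of $\omega$ gives $\zeta p=Q(m\lambda)-Q(m)\lambda$, so $\zeta$ is identified with $Q(m\lambda)$.

For every lift $\mu$, every $\nu\in K^2$ and every $f\in K^1$, we claim that
$$Q(\mu+\nu)=Q(\mu)+d\nu, \tag{6}$$
$$\mu^{1+f}=\mu+df, \tag{7}$$
$$dQ(\mu)=0. \tag{8}$$

For (6), expand and discard the terms with two small factors:
$$Q(\mu+\nu)-Q(\mu)=\mu\circ_2\nu-\nu\circ_1\mu+\nu\circ_2\mu-\mu\circ_1\nu=\delta_\mu\nu.$$

For (7), the inverse of $1+f$ is $1-f$, and the same rule gives
$$(1-f)\,\mu\,\big((1+f)\otimes(1+f)\big)=\mu+\mu\circ_2f-f\circ_1\mu+\mu\circ_1f=\mu+\delta_\mu f.$$

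For (8), let $t_1,\dots,t_5:A^{\otimes4}\to A$ be the iterated products formed from $\mu$ with the respective bracketings
$$\bullet(\bullet(\bullet\bullet)),\quad \bullet((\bullet\bullet)\bullet),\quad (\bullet(\bullet\bullet))\bullet,\quad ((\bullet\bullet)\bullet)\bullet,\quad (\bullet\bullet)(\bullet\bullet).$$
Writing out the five terms of $\delta_\mu Q(\mu)$ in order gives
$$(t_1-t_2)-(t_5-t_4)+(t_2-t_3)-(t_1-t_5)+(t_3-t_4)=0.$$

These three identities imply that we have a complex. Applying $d$ to (6) and using (8) for both lifts gives $dd\nu=0$. For $h=1+f$ we have $Q(\mu^h)=h^{-1}Q(\mu)h^{\otimes3}=Q(\mu)$, because $Q(\mu)$ and $f$ are small. By (6) and (7), this says $ddf=0$.

Part (a) is (8) for $\mu=m\lambda$. By (6), the lift $m\lambda+\nu$ is associative exactly when $d\nu=-\zeta$, which proves (b). If $\mu$ is associative, then (6) shows that $\mu+\nu$ is associative exactly when $d\nu=0$. The automorphisms restricting to the identity are exactly the maps $1+f$ with $f\in K^1$. So by (7), two deformations are equivalent exactly when their difference is a coboundary. This proves (c). ∎
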